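\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\AH}{\A^H_H}
\newcommand{\cA}{\widetilde{\A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\z}{\cdot}
\newcommand{\ot}{\otimes}
\newcommand{\hh}{\widehat{h}}
\newcommand{\wt}{\widetilde}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\br}{\bar{r}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\co}{\mathrm{co}}

\begin{document}

\title[Antipodes and the Fundamental Theorem]
{Antipodes and the Fundamental Theorem on arbitrary categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mesablishvili and Wisbauer showed that a bimonad on a Cauchy complete
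category has an antipode precisely when the comparison functor $K$ to its
Hopf modules is an equivalence. We prove a Fundamental Theorem which needs
neither a hypothesis on the category nor the bimonad axioms for unit and counit.

Let $H$ be a monad and a comonad on any category, with an entwining that makes
$H$ a Hopf module. Then $H$ has an antipode if and only if $K$ is dense.
Moreover, $K$ is an equivalence if and only if $H$ has an antipode, $H$ is
conservative, and coinvariants exist; their preservation by $H$ is not assumed.
None of these three conditions can be omitted. If the category has equalisers
or coequalisers, an antipode exists if and only if $K$ is a localisation.
In the presence of an antipode, the entwining exists automatically and is unique.

For bimonads we determine the exact obstruction to $K$ being an equivalence.
On free modules over a Dedekind domain it is torsion in the class group.
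The main results are proved more generally for weak entwinings over a base
monad, without braiding or separability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Fundamental Theorem of Hopf algebras, every Hopf module is free on its
coinvariants \cite[Theorem 4.1.1]{Sw}. In \cite{MW1}, Mesablishvili and
Wisbauer carried this theorem over to categories $\A$ without a tensor product.
Their \emph{bimonad} is an endofunctor $H$ with a monad structure $(m,e)$,
a comonad structure $(\delta,\ve)$, and an entwining $\lambda:HH\to HH$,
subject to
\begin{gather}
\delta\z m=Hm\z\lambda H\z H\delta, \label{compat}\\
\ve\z m=\ve\z H\ve,\qquad \delta\z e=eH\z e,\qquad \ve\z e=1. \label{units}
\end{gather}
Condition \eqref{compat} yields the comparison functor
$$K:\A\to\AH,\qquad a\mapsto (H(a),m_a,\delta_a),$$
to the category of Hopf modules. According to \cite[5.6]{MW1}, $K$ is an
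equivalence if and only if $H$ has an antipode, provided $\A$ has limits or
colimits which $H$ preserves. In \cite[2.1]{MW2} the same authors obtained this
for all bimonads on Cauchy complete categories, that is, categories in which
idempotents split. This is the strongest form known to us. Its proof uses
\eqref{units} to split the unit $e$, and then Cauchy completeness to make the
free module functor comonadic. For more general entwinings, comonadicity is
kept as a separate condition \cite[Section 1]{MW2}. A version for weak braided
bimonads on Cauchy complete categories is given in \cite{MW3}. It rests on a
weak Yang--Baxter operator and a separable Frobenius base monad.

The aim of this paper is to find out what remains when these assumptions are
dropped. One would like to know that, on every category, $K$ is an equivalence
whenever there is an antipode. This is false, even for bimonads
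(see \ref{ex.even}). However, the following holds for \emph{every} category
$\A$ and every entwining with \eqref{compat}, whether or not \eqref{units} is
satisfied (see \ref{dense} and \ref{main}):

\begin{quote}\em
$H$ has an antipode if and only if $K$ is dense. The functor $K$ is an
equivalence if and only if $H$ has an antipode, $H$ is conservative, and all
Hopf modules have coinvariants.
\end{quote}

\noindent
Density says that Hopf modules and their morphisms are determined by their
presheaves of coinvariants. Nor does \eqref{compat} restrict the functors with
an antipode: for any monad and comonad structures on $H$, a convolution inverse
of the identity gives rise to a unique entwining with this property
(see \ref{canon}).

Section 2 sets up the calculus we need. We allow for weak entwinings and for a
base monad $B$, since this costs little extra work; the situation just
described is the \emph{ordinary case}, in which $B$ is the identity.
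In Section 3 the entwining is constructed from the antipode. Section 4 deals
with coinvariants, and the main theorems are proved in Section 5.

In Section 6 we return to the ordinary case. If $\A$ has equalisers or
coequalisers, an antipode exists if and only if $K$ is a localisation. For an
additive $H$ on an abelian category this gives $\AH\simeq\A/\Ker H$, although
$H$ need not be exact (see \ref{local}). If $\ve\z e=1$ and $\A$ is arbitrary,
$K$ is an equivalence if and only if $H$ has an antipode and reflects the
splitting of idempotents (see \ref{idem}). For additive categories this can be
read off from Grothendieck groups (see \ref{Kzero}). The examples in Section 7
show that our conditions are sharp. In particular, without \eqref{units},
Cauchy completeness is no longer sufficient (see \ref{ex.proj}).

Several of the ideas used here come from ring theory. That a Galois condition
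determines an entwining was shown by Brzezi\'nski and Hajac
\cite[Theorem 2.7]{BH}, and for weak entwinings by Brzezi\'nski
\cite[Example 2.4]{Br}. A similar reversal for operads is due to Burgunder and
Delcroix-Oger \cite{BD}. That structure theorems need no flatness for cleft
extensions goes back to Doi and Takeuchi \cite{DT}; see Caenepeel, Vercruysse
and Wang \cite[Theorem 4.5]{CVW} for entwining structures, and B\"ohm and
Vercruysse \cite{BV} for (weak) cleft bicomodules. The morphism $q$ in
\ref{q} is the classical projection onto the coinvariants, although in our
setting it need not be idempotent.

\section{Convolution and entwinings}

\begin{thm}\label{pre}{\bf Prebimonads.} \em
By a \emph{prebimonad} on a category $\A$ we mean an endofunctor $H$ with a
monad structure $(H,m,e)$ and a comonad structure $(H,\delta,\ve)$. No relation
between the two is assumed. Modules and linear morphisms refer to the monad,
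comodules and colinear morphisms to the comonad. The natural transformations
$H\to H$ form a monoid with unit $e\z\ve$ under the convolution product
$$f*g=m\z fH\z Hg\z\delta .$$
The symbol $1$ always denotes an identity morphism, and not the unit for $*$.

Let $(a,h)$ be a module. For a morphism $f:b\to a$ we write
$$f^\flat=h\z H(f):H(b)\to a$$
for its linear extension, so that $f^\flat\z e_b=f$. For a natural
transformation $f:H\to H$ we put
$$\gamma^f_h=H(h\z f_a)\z\delta_a:H(a)\to H(a),\qquad \gamma_h=\gamma^1_h .$$
These morphisms are colinear and natural in $(a,h)$. Clearly
$\gamma_h^{e\z\ve}=1$, and
\begin{equation}\label{conv}
\ve_a\z\gamma^f_h=h\z f_a,\qquad
h\z f_a\z\gamma^g_h=h\z(f*g)_a,\qquad
\gamma^f_h\z\gamma^g_h=\gamma^{f*g}_h .
\end{equation}
The first identity is the counit law. The second follows from
$h\z f_a\z H(h)=h\z m_a\z f_{H(a)}$. Together they imply the third, because a
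colinear morphism into $(H(a),\delta_a)$ is determined by its composite
with $\ve_a$.
\end{thm}

The next observation is standard (compare \cite[Lemma 2.19]{BLV}).

\begin{lemma}\label{families}
Let $H$ be a prebimonad and let $P,Q$ be endofunctors of $\A$.
\begin{enumerate}
\item The assignment $t\mapsto (Q(h)\z t_a)_{(a,h)}$ is a bijection from the
natural transformations $P\to QH$ to the families $\beta_h:P(a)\to Q(a)$ which
are natural in the module $(a,h)$.
\item Every natural family of colinear morphisms $\beta_h:H(a)\to H(a)$ equals
$\gamma^f$ for a unique $f:H\to H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inverse sends $\beta$ to $t_a=\beta_{m_a}\z P(e_a)$. Indeed, naturality
of $t$ gives $Q(m_a)\z t_{H(a)}\z P(e_a)=t_a$. Naturality of $\beta$ with
respect to $h:(H(a),m_a)\to(a,h)$ gives $Q(h)\z\beta_{m_a}\z P(e_a)=\beta_h$.

(2) Apply (1) to the family $\ve_a\z\beta_h$.
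\end{proof}

\begin{thm}\label{entw}{\bf Compatible entwinings.} \em
Let $\lambda:HH\to HH$ and $\xi:H\to H$ be natural transformations. For a module
$(a,h)$ put $\hh=H(h)\z\lambda_a:HH(a)\to H(a)$. We call $\lambda$ a
\emph{compatible weak entwining} (see \cite{CDG}, \cite{MW3}) if the identities
in the left column hold:
\begin{align}
\lambda\z mH&=Hm\z\lambda H\z H\lambda,
 & \hh\z m_{H(a)}&=\hh\z H(\hh), \tag{E1}\\
\delta H\z\lambda&=H\lambda\z\lambda H\z H\delta,
 & \delta_a\z\hh&=H(\hh)\z\lambda_{H(a)}\z H(\delta_a), \tag{E2}\\
\lambda\z eH&=H\xi\z\delta,
 & \hh\z e_{H(a)}&=\gamma^\xi_h, \tag{E3}\\
\ve H\z\lambda&=m\z H\xi,
 & \ve_a\z\hh&=h\z H(h\z\xi_a), \tag{E4}\\
\delta\z m&=Hm\z\lambda H\z H\delta,
 & \gamma_h\z m_a&=\hh\z H(\gamma_h). \tag{E5}
\end{align}
By Lemma \ref{families}(1), each of them is equivalent to the identity on its
right holding for all modules. By (E3), $\xi=\ve H\z\lambda\z eH$ is determined
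by $\lambda$. If $\xi=e\z\ve$, then (E1)--(E4) are the axioms of a mixed
distributive law and we speak of a \emph{compatible entwining}.

Composing (E1) with $e_{HH(a)}$ and with $H(e_{H(a)})$, and using (E3), we get
\begin{equation}\label{absorb}
\gamma^\xi_h\z\hh=\hh=\hh\z H(\gamma^\xi_h).
\end{equation}
In particular $\gamma^\xi_h$ is idempotent. Composing (E5) with $H(e_a)$ gives
\begin{equation}\label{gam}
\gamma_h=\hh\z H(\gamma_h\z e_a).
\end{equation}
\end{thm}

\begin{thm}{\bf Hopf modules.} \em
A \emph{Hopf module} for $\lambda$ is a triple $X=(a,h,\theta)$, where $(a,h)$
is a module, $(a,\theta)$ is a comodule, and
$$\theta\z h=\hh\z H(\theta).$$
With the morphisms that are both linear and colinear, these form the category
$\AH$. By (E5), $F(b)=(H(b),m_b,\delta_b)$ is a Hopf module for every $b\in\A$.
\end{thm}

\begin{thm}\label{base}{\bf Base monads.} \em
Let $\iota:B\to H$ be a morphism from a monad $(B,m',e')$ to $(H,m,e)$, and let
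$\pi:H\to B$ be a natural transformation. Write
$$\mu=m\z H\iota:HB\to H,\qquad s=H\pi\z\delta:H\to HB,\qquad \Pi=\iota\z\pi .$$
We call $(B,\iota,\pi)$ a \emph{base} of $H$ if
$$\text{(B1)}\ \ \delta\z\mu=H\mu\z\delta B,\qquad
\text{(B2)}\ \ \pi\z\mu=m'\z\pi B,\qquad
\text{(B3)}\ \ 1*\Pi=1 .$$
Every prebimonad has the \emph{trivial base}: $B$ is the identity monad,
$\iota=e$ and $\pi=\ve$. Other examples are given in \ref{ex.weak}.

The morphism $\mu_b:HB(b)\to H(b)$ is linear by associativity and colinear by
(B1). From (B1)--(B3) we obtain
\begin{equation}\label{mus}
\mu\z s=1,\qquad s\z\mu=Hm'\z sB .
\end{equation}
For a module $(a,h)$ we have $h\z\mu_a=h\z H(h\z\iota_a)$. Since $\mu_a$ and
$H(h\z\iota_a)$ are colinear, this implies
\begin{equation}\label{balanced}
\gamma_h\z\mu_a=\gamma_h\z H(h\z\iota_a),\qquad\text{hence}\qquad
\gamma_h\z\iota_a=\gamma_h\z e_a\z h\z\iota_a ,
\end{equation}
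the second identity arising from the first by composition with $e_{B(a)}$.

By the \emph{ordinary case} we mean that the base is trivial and $\lambda$ is a
compatible entwining. Then $\Pi=\xi=e\z\ve$.
\end{thm}

\section{Antipodes}

Let $H$ be a prebimonad with a base $(B,\iota,\pi)$ on any category $\A$.

\begin{thm}\label{anti}{\bf Definition.} \em
Given a compatible weak entwining, an \emph{antipode} is a natural
transformation $S:H\to H$ with
$$S*1=\Pi\qquad\text{and}\qquad 1*S=\xi .$$
In the ordinary case this is a convolution inverse of the identity, as in
\cite[5.2]{MW1}.

If $S$ is an antipode, then $\Pi*\Pi=S*1*\Pi=\Pi$ by (B3), and so $\Pi*S$ is
again an antipode. Replacing $S$ by it, we may always assume that $\Pi*S=S$.
\end{thm}

\begin{thm}\label{canon}{\bf The entwining of an antipode.}
Let $S:H\to H$ satisfy $S*1=\Pi$. Then there is exactly one compatible weak
entwining for which $S$ is an antipode, namely
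$$\lambda=Hm\z\delta H\z mH\z HHS\z H\delta .$$
In particular, a prebimonad whose identity is convolution invertible has
exactly one compatible entwining.
\end{thm}

\begin{proof}
By Lemma \ref{families}(1) and naturality, the formula for $\lambda$ is
equivalent to
\begin{equation}\label{hhat}
\hh=\gamma_h\z m_a\z H(\gamma^S_h)\qquad\text{for all modules }(a,h).
\end{equation}
If $S$ is an antipode for a compatible weak entwining, then \eqref{absorb} and
\eqref{conv} give $\hh=\hh\z H(\gamma_h)\z H(\gamma^S_h)$. By (E5) this is
\eqref{hhat}, proving uniqueness.

Now define $\lambda$ by the formula and put $\xi=1*S$. We verify the right
column in \ref{entw}.

(E5) Since $\gamma^S_h\z\gamma_h=\gamma^\Pi_h=H(h\z\iota_a)\z s_a$, we get from
\eqref{balanced}, linearity of $\mu_a$, and \eqref{mus} that
\begin{align*}
\hh\z H(\gamma_h)&=\gamma_h\z H(h\z\iota_a)\z m_{B(a)}\z H(s_a)
 =\gamma_h\z\mu_a\z m_{B(a)}\z H(s_a)\\
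 &=\gamma_h\z m_a\z H(\mu_a\z s_a)=\gamma_h\z m_a .
\end{align*}

(E1) By (E5) and associativity,
$$\hh\z H(\hh)=\gamma_h\z m_a\z H(m_a)\z HH(\gamma^S_h)
=\gamma_h\z m_a\z H(\gamma^S_h)\z m_{H(a)}=\hh\z m_{H(a)} .$$

(E3) and (E4) follow from \eqref{conv}:
$$\hh\z e_{H(a)}=\gamma_h\z\gamma^S_h=\gamma^\xi_h,\qquad
\ve_a\z\hh=h\z H(h\z\gamma^S_h)=h\z H(h\z\xi_a).$$

(E2) We may now use \eqref{absorb}. Denote the right hand side of (E2) by $w$.
For any $f:H\to H$, colinearity of $\gamma^f_h$ and naturality of $\lambda$
yield
$$w\z H(\gamma^f_h)=H\big(\hh\z H(\gamma^f_h)\big)\z\lambda_{H(a)}\z H(\delta_a).$$
Taking $f=\xi$, we see that both $w$ and $\delta_a\z\hh$ are unchanged by
composition with $H(\gamma^\xi_h)=H(\gamma_h)\z H(\gamma^S_h)$. So it suffices
to compare their composites with $H(\gamma_h)$. Taking $f=1$ and using both
forms of (E5),
\begin{align*}
w\z H(\gamma_h)&=H(\gamma_h)\z H(m_a)\z\lambda_{H(a)}\z H(\delta_a)
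 =H(\gamma_h)\z\delta_a\z m_a\\
 &=\delta_a\z\gamma_h\z m_a=\delta_a\z\hh\z H(\gamma_h).
\end{align*}

The last assertion is the case of the trivial base with $1*S=e\z\ve$.
\end{proof}

\section{Coinvariants and the comparison functor}

Let $H$ be a prebimonad with a base and a compatible weak entwining. Every
module $(a,h)$ is regarded as a $B$-module by $h\z\iota_a$. For $f:b\to a$ we
write $\wt f=h\z\iota_a\z B(f):B(b)\to a$ for the $B$-linear extension of $f$.

\begin{lemma}\label{coinv}
For a Hopf module $X=(a,h,\theta)$ and a morphism $f:b\to a$ in $\A$, the
following are equivalent:
\begin{enumerate}
\item[(a)] $f^\flat:F(b)\to X$ is a morphism of Hopf modules;
\item[(b)] $\theta\z f^\flat=\gamma_h\z H(f)$;
\item[(c)] $\theta\z f=\gamma_h\z e_a\z f$.
\end{enumerate}
Such an $f$ is called \emph{coinvariant}. If $f$ is coinvariant, so is $\wt f$.
\end{lemma}

\begin{proof}
The morphism $f^\flat$ is linear, and (b) says that it is colinear. Composing
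(b) with $e_b$ gives (c). If (c) holds, then by \eqref{gam}
$$\theta\z f^\flat=\hh\z H(\theta\z f)=\hh\z H(\gamma_h\z e_a\z f)=\gamma_h\z H(f).$$
Finally, $(\wt f\,)^\flat=f^\flat\z\mu_b$, and $\mu_b:FB(b)\to F(b)$ is a
morphism of Hopf modules.
\end{proof}

\begin{thm}\label{comp}{\bf The comparison functor.} \em
For a $B$-module $(n,\nu)$ consider the colinear morphism
$$E_\nu=H(\nu)\z s_n=H(\nu\z\pi_n)\z\delta_n:H(n)\to H(n).$$
By \eqref{mus}, $E_\nu\z\mu_n=H(\nu\z B(\nu))\z s_{B(n)}=E_\nu\z H(\nu)$.
Composing with $s_n$ shows that $E_\nu$ is idempotent. From now on we assume:
\begin{equation}\label{split}
\text{the idempotents $E_\nu$ and $\gamma^\xi_h$ split in $\A$.}
\end{equation}
\emph{In the ordinary case this is no assumption}, since these idempotents are
identities. It also holds whenever $\A$ is Cauchy complete.

Write $E_\nu=j\z r$ with $r:H(n)\to K(n)$ and $r\z j=1$. Then $r$ is a
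coequaliser of $\mu_n$ and $H(\nu)$, split by $s_n$ and $j$, and is therefore
preserved by every functor. Both $\mu_n$ and $H(\nu)$ are Hopf module morphisms
$FB(n)\to F(n)$. Hence $K(n)$ has a unique Hopf module structure making $r$ a
morphism, and $r$ is their coequaliser in $\AH$. Since $E_\nu$ is colinear and
$r$ is a colinear epimorphism, $j$ is colinear. This defines the
\emph{comparison functor}
$$K:\A_B\to\AH$$
on the category of $B$-modules. In the ordinary case, $\A_B=\A$ and $K=F$.

Let $\Co(n,X)$ be the set of $B$-linear coinvariant morphisms from $(n,\nu)$ to
$X$. A morphism $f^\flat$ coequalises $\mu_n$ and $H(\nu)$ if and only if
$\wt f=f\z\nu$, that is, $f$ is $B$-linear. So there is a bijection, natural in
$n$ and $X$,
\begin{equation}\label{adj}
\Hom(K(n),X)\cong\Co(n,X),\qquad u\mapsto u\z r\z e_n .
\end{equation}
\end{thm}

\begin{thm}\label{objco}{\bf The object of coinvariants.} \em
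We say that $X=(a,h,\theta)$ \emph{has coinvariants} if the pair
$$\theta,\ \gamma_h\z e_a:\ a\rightrightarrows H(a)$$
has an equaliser $i:X^\co\to a$ in $\A$. In this case $\wt\imath=i\z\nu$ for a
unique $\nu$, by Lemma \ref{coinv}. As $i$ is a monomorphism, $(X^\co,\nu)$ is a
$B$-module, and it represents $\Co(-,X)$. By \eqref{adj} we get a morphism
$$\kappa_X:K(X^\co)\to X\qquad\text{with}\qquad\kappa_X\z r=i^\flat .$$
Conversely, suppose that $\Co(-,X)$ is representable. Evaluating it at the free
$B$-modules and using Lemma \ref{coinv}, we see that its universal element is an
equaliser of the pair above. Thus $K$ has a right adjoint if and only if every
Hopf module has coinvariants, and then $\kappa$ is the counit.
\end{thm}

Some Hopf modules have coinvariants in any category. The following construction
is the weak lifting of the comonad to modules (compare \cite{Bo}).

\begin{lemma}\label{cofree}
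Let $(a,h)$ be a module and let $\gamma^\xi_h=\bj\z\br$, with $\br:H(a)\to c$,
be a splitting. Then $c$ carries a Hopf module structure $C$ such that
\begin{enumerate}
\item $\br$ is colinear, and $t=\br\z\gamma_h:F(a)\to C$ is a morphism of Hopf
modules with $\bj\z t=\gamma_h$;
\item $C$ has coinvariants, $C^\co=(a,h\z\iota_a)$, and $\kappa_C\z r=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_C=\br\z\hh\z H(\bj)$ and $\theta_C=H(\br)\z\delta_a\z\bj$. By
\eqref{absorb} and colinearity of $\gamma^\xi_h$,
$$\bj\z h_C=\hh\z H(\bj),\qquad H(\bj)\z\theta_C=\delta_a\z\bj,\qquad
\theta_C\z\br=H(\br)\z\delta_a .$$
Since $\bj$ is a split monomorphism, the comodule axioms are inherited from
$\delta_a$, associativity follows from (E1), and the Hopf module condition
follows from (E2). By (E3), $h_C\z e_c=\br\z\gamma^\xi_h\z\bj=1$.

(1) By \eqref{absorb} and \eqref{gam},
$\bj\z t=\gamma^\xi_h\z\gamma_h=\gamma_h$. Hence $t$ is linear by (E5). It is
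colinear as a composite of colinear morphisms.

(2) Put $i=t\z e_a$. Then $i^\flat=t$, so $i$ is coinvariant. It is a
monomorphism because $\ve_a\z\bj\z i=h\z e_a=1$. Let $f:b\to c$ be coinvariant
and put
$$g=\ve_a\z\bj\z f=\ve_a\z\gamma^\xi_h\z\bj\z f=h\z\xi_a\z\bj\z f .$$
By (E4),
$$\ve_a\z\bj\z f^\flat=\ve_a\z\hh\z H(\bj\z f)=h\z H(g)=\ve_a\z\gamma_h\z H(g).$$
Thus the colinear morphisms $\bj\z f^\flat$ and $\gamma_h\z H(g)$ agree.
Composing them with $\br$ and $e_b$ gives $f=i\z g$. So $i$ is the required
equaliser. Its $B$-action $\nu$ satisfies
$i\z\nu=\wt\imath=t\z\iota_a$, and applying $\ve_a\z\bj$ yields $\nu=h\z\iota_a$.
\end{proof}

\section{The Fundamental Theorem}

In this section $H$ is a prebimonad on a category $\A$, with a base and a
compatible weak entwining satisfying \eqref{split}. This includes the ordinary
case on every category.

\begin{lemma}\label{q}
Let $S$ be an antipode with $\Pi*S=S$. For a Hopf module $X=(a,h,\theta)$ put
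$q=q_X=h\z S_a\z\theta:a\to a$. Then
\begin{enumerate}
\item $q^\flat\z\theta=1$;
\item $q$ is coinvariant;
\item $q\z f^\flat=\wt f\z\pi_b$ for every coinvariant $f:b\to a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $\rho=\gamma^S_h\z\theta=H(q)\z\theta:a\to H(a)$ is colinear. By
\eqref{hhat}, the Hopf module condition reads
\begin{equation}\label{thetah}
\theta\z h=\gamma_h\z m_a\z H(\rho).
\end{equation}

(1) Composing \eqref{thetah} with $e_a$ gives $\theta=\gamma_h\z\rho$. Applying
$\ve_a$, we get $1=h\z\rho=q^\flat\z\theta$.

(2) By \eqref{thetah}, naturality of $S$, and colinearity of $\rho$,
$$\theta\z q=\gamma_h\z m_a\z S_{H(a)}\z H(\rho)\z\theta
=\gamma_h\z m_a\z S_{H(a)}\z\delta_a\z\rho=\gamma_h\z\Pi_a\z\rho .$$
By \eqref{balanced} and \eqref{conv}, this equals
$$\gamma_h\z e_a\z h\z\Pi_a\z\gamma^S_h\z\theta
=\gamma_h\z e_a\z h\z(\Pi*S)_a\z\theta=\gamma_h\z e_a\z q .$$

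(3) By Lemma \ref{coinv} and \eqref{conv},
$q\z f^\flat=h\z S_a\z\gamma_h\z H(f)=h\z\Pi_a\z H(f)=\wt f\z\pi_b$.
\end{proof}

Recall that $K$ is \emph{dense} if, for all Hopf modules $X$ and $X'$, every
natural transformation $\Hom(K(-),X)\to\Hom(K(-),X')$ is given by composition
with a unique morphism $X\to X'$.

\begin{thm}\label{dense}{\bf Antipode and density.}
The following are equivalent:
\begin{enumerate}
\item[(a)] $H$ has an antipode;
\item[(b)] $K:\A_B\to\AH$ is dense;
\item[(c)] $\kappa_X:K(X^\co)\to X$ is an isomorphism for every Hopf module $X$
which has coinvariants.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) Let $X=(a,h,\theta)$ and $X'=(a',h',\theta')$ be Hopf
modules, and let $q=q_X$. In view of \eqref{adj}, consider a natural
transformation $\alpha:\Co(-,X)\to\Co(-,X')$. By Lemmas \ref{q}(2) and
\ref{coinv}, $\wt q$ belongs to $\Co(B(a),X)$. Define
$$g=\alpha(\wt q\,)\z e'_a:a\to a',\qquad u=g^\flat\z\theta:a\to a' .$$
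Note that $g$ is coinvariant.

Let $(n,\nu)$ be a $B$-module and $f\in\Co(n,X)$. By Lemma \ref{q}(3),
$q\z f^\flat=f\z\nu\z\pi_n$. Passing to $B$-linear extensions, we get
$$\wt q\z B(f^\flat)=f\z\nu\z B(\nu\z\pi_n):BH(n)\to a .$$
Here $B(f^\flat)$ and $\nu\z B(\nu\z\pi_n)$ are $B$-linear. Applying $\alpha$,
using its naturality, and composing with $e'_{H(n)}$, we obtain
$g\z f^\flat=\alpha(f)\z\nu\z\pi_n$. Since $f^\flat$ is colinear,
\begin{equation}\label{uf}
u\z f^\flat=h'\z H(g\z f^\flat)\z\delta_n=\alpha(f)^\flat\z E_\nu=\alpha(f)^\flat .
\end{equation}
The last equality holds because $\alpha(f)^\flat$ factors through $r$.
Composing with $e_n$ gives $u\z f=\alpha(f)$.

Now take $f=\wt q$ in \eqref{uf} and compose with $H(e'_a)$. This yields
$u\z q^\flat=g^\flat$. Both $q^\flat$ and $g^\flat$ are morphisms of Hopf
modules, and $q^\flat$ is a split epimorphism in $\A$ by Lemma \ref{q}(1).
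Hence $u$ is linear and colinear. Finally, a Hopf module morphism $v$ inducing
$\alpha$ satisfies $v\z q=g$, and so
$v=v\z q^\flat\z\theta=g^\flat\z\theta=u$.
\smallskip

(b)$\Rightarrow$(c) The functor $\Hom(K(-),X)$ is represented by $X^\co$, with
universal element $\kappa_X$. By density and the Yoneda lemma, composition with
$\kappa_X$ is a bijection $\Hom(X,X')\to\Hom(K(X^\co),X')$ for every $X'$. Thus
$\kappa_X$ is an isomorphism.
\smallskip

(c)$\Rightarrow$(a) For a module $(a,h)$ let $C$ be as in Lemma \ref{cofree}.
The idempotent $E_\nu=j\z r$ belonging to $\nu=h\z\iota_a$ is $\gamma^\Pi_h$.
Define the colinear morphism
$$\beta_h=j\z\kappa_C^{-1}\z\br:H(a)\to H(a).$$
Since $\gamma_h=\bj\z\kappa_C\z r$, we have
$$\beta_h\z\gamma_h=\gamma^\Pi_h,\qquad\gamma_h\z\beta_h=\gamma^\xi_h,\qquad
\gamma^\Pi_h\z\beta_h=\beta_h=\beta_h\z\gamma^\xi_h .$$
For a linear morphism $f:(a,h)\to(a',h')$, these identities and the naturality
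of $\gamma^\xi$, $\gamma$ and $\gamma^\Pi$ imply
\begin{align*}
\beta_{h'}\z H(f)&=\beta_{h'}\z H(f)\z\gamma^\xi_h
 =\beta_{h'}\z\gamma_{h'}\z H(f)\z\beta_h\\
 &=H(f)\z\gamma^\Pi_h\z\beta_h=H(f)\z\beta_h .
\end{align*}
By Lemma \ref{families}(2), $\beta=\gamma^S$ for some $S:H\to H$. By
\eqref{conv} and the uniqueness in that lemma, $S*1=\Pi$ and $1*S=\xi$.
\end{proof}

\begin{thm}\label{main}{\bf Fundamental Theorem.}
The functor $K:\A_B\to\AH$ is an equivalence if and only if
\begin{enumerate}
\item[(i)] $H$ has an antipode,
\item[(ii)] $K$ is conservative, and
\item[(iii)] every Hopf module has coinvariants.
\end{enumerate}
In the ordinary case, {\rm(ii)} means that $H$ is conservative.
\end{thm}

\begin{proof}
An equivalence is dense, is conservative, and has a right adjoint. So the
conditions are necessary by \ref{dense} and \ref{objco}.

Conversely, by (iii), $K$ has a right adjoint, and by (i) and \ref{dense} the
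counit is invertible. By a triangular identity, $K$ inverts the unit. So the
unit is invertible by (ii). The last claim holds because the forgetful functor
$\AH\to\A$ is conservative.
\end{proof}

The criterion simplifies if $\pi$ is a retraction of $\iota$.

\begin{thm}\label{retract}{\bf The case $\pi\z\iota=1$.}
Assume that $\pi\z\iota=1$.
\begin{enumerate}
\item Let $H$ have an antipode. Then every $q_X$ is idempotent, $K$ is fully
faithful, and $X$ is in the essential image of $K$ if and only if $q_X$ splits.
\item If $\A$ is Cauchy complete, then $K$ is an equivalence if and only if $H$
has an antipode.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $\pi\z e=\pi\z\iota\z e'=e'$. Composing Lemma \ref{q}(3) with $e_b$
shows that $q\z f=f$ for every coinvariant $f$. By Lemma \ref{q}(2), $q$ is
therefore idempotent, and $f$ is coinvariant if and only if $q\z f=f$. So $X$
has coinvariants if and only if $q_X$ splits, and then $X\cong K(X^\co)$ by
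\ref{dense}.

Now let $X=K(n)$ for a $B$-module $(n,\nu)$. By (B2), $\nu\z\pi_n$ coequalises
$\mu_n$ and $H(\nu)$. Hence $\nu\z\pi_n=p\z r$ for some $p:K(n)\to n$. With
$i=r\z e_n$ we have $p\z i=\nu\z e'_n=1$. Since $q$ is natural in the Hopf
module and $q_{F(n)}=\Pi_n$,
$$q_X\z r=r\z\Pi_n=r\z\mu_n\z e_{B(n)}\z\pi_n
=r\z H(\nu)\z e_{B(n)}\z\pi_n=i\z p\z r .$$
Thus $q_X=i\z p$ splits, and $i$ is the universal element of $\Co(-,K(n))$.
Under \eqref{adj} it corresponds to the identity of $K(n)$. This means that $K$
is fully faithful.

(2) follows from (1) and \ref{main}.
\end{proof}

In the ordinary case, (2) contains \cite[2.1]{MW2}, as far as antipode and
equivalence are concerned, and it uses only the last of the three identities
\eqref{units}.

\section{Localisations and idempotents}

In this section we consider the ordinary case. So $H$ is a prebimonad with a
compatible entwining, and $K:\A\to\AH$.

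\begin{thm}\label{dual}{\bf Duality.} \em
Passing to $\A^{\rm op}$ interchanges $(m,e)$ with $(\delta,\ve)$, (E1) with
(E2), and (E3) with (E4). It leaves (E5), the Hopf module condition, the functor
$K$, and the notion of an antipode unchanged. Hence the duals of our results
hold. For example, $H$ has an antipode if and only if $K$ is codense, and $K$
has a left adjoint whenever $\A$ has coequalisers.
\end{thm}

\begin{thm}\label{local}{\bf Antipode and localisation.}
Assume that $\A$ has equalisers or coequalisers, and let $W$ be the class of
morphisms inverted by $H$.
\begin{enumerate}
\item $H$ has an antipode if and only if $K$ induces an equivalence
$\A[W^{-1}]\simeq\AH$.
\item $K$ is an equivalence if and only if $H$ has an antipode and is
conservative.
\item Let $\A$ be abelian and let $H$ be additive with an antipode. Then
$\Ker H=\{a\mid H(a)=0\}$ is a Serre subcategory and $\AH\simeq\A/\Ker H$.
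\end{enumerate}
\end{thm}

\begin{proof}
By \ref{dual} we may assume that $\A$ has equalisers. Then $K$ has a right
adjoint, and (2) follows from \ref{main}.

(1) By \cite[Proposition I.1.3]{GZ}, the counit of an adjunction is invertible
if and only if the left adjoint induces an equivalence from the localisation of
its domain at the morphisms it inverts. The morphisms inverted by $K$ are those
in $W$. Now apply \ref{dense}.

(3) The additive functor $K$ has both adjoints, so it preserves kernels and
cokernels. Hence the objects it annihilates are closed under subobjects,
quotients and extensions. Moreover, the kernel and cokernel of any $f\in W$ lie
in $\Ker H$. Conversely, if they do so for a morphism $f$, then $K$ inverts both
factors of the image factorisation of $f$, and so $f\in W$. Thus $\A[W^{-1}]$ is
the Serre quotient, and (1) applies.
\end{proof}

Let $\cA$ be the Cauchy completion of $\A$. Its objects are the pairs $(b,p)$
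with $p$ an idempotent on $b$. The functor $H$ extends to $\cA$ by
$H(b,p)=(H(b),H(p))$, and so do all its structure maps. We say that an object
\emph{lies in} $\A$ if it is isomorphic to an object of $\A$. For $(b,p)$ this
means that $p$ splits in $\A$. The next two results apply in particular to all
bimonads.

\begin{thm}\label{idem}{\bf Antipode and idempotents.}
Let $\A$ be any category and assume $\ve\z e=1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $K:\A\to\AH$ is an equivalence;
\item[(b)] $H$ has an antipode, and an idempotent $p$ of $\A$ splits whenever
$H(p)$ does.
\end{enumerate}
If $H$ has an antipode, then $\AH$ is equivalent to the full subcategory $\A'$
of those $x\in\cA$ for which $H(x)$ lies in $\A$, and $K$ corresponds to the
inclusion $\A\subseteq\A'$.
\end{thm}

\begin{proof}
By \ref{main}, both conditions imply that there is an antipode. Given one,
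\ref{retract}(2) shows that the comparison functor of $\cA$ is an equivalence.
Up to equivalence, $\AH$ consists of the Hopf modules in $\cA$ whose underlying
object lies in $\A$. This proves the last assertion. The second part of (b) says
precisely that every object of $\A'$ lies in $\A$.
\end{proof}

For an essentially small additive category, $K_0$ denotes the Grothendieck group
with respect to direct sums. The first step of the following proof is the
additive analogue of an argument of Thomason \cite{Th}.

\begin{thm}\label{Kzero}{\bf The obstruction in additive categories.}
Let $\A$ be an essentially small additive category in which split monomorphisms
have cokernels. Let $H$ be additive with $\ve\z e=1$, and put
$$Q=\operatorname{Coker}\big(K_0(\A)\to K_0(\cA)\big).$$
Then $K$ is an equivalence if and only if $H$ has an antipode and induces an
injective map $Q\to Q$.
\end{thm}

\begin{proof}
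An object $x\in\cA$ lies in $\A$ if and only if its class in $Q$ is zero.
Indeed, if the class vanishes, then $x\oplus b\oplus y\cong a\oplus y$ with
$a,b\in\A$ and $y\in\cA$. After adding a complement of $y$ we may take
$y\in\A$. Then $x$ is the cokernel of a split monomorphism of $\A$, and so it
lies in $\A$.

Every element of $Q$ is the class of an object, since $-[(b,p)]=[(b,1-p)]$ in
$Q$. Hence $H$ is injective on $Q$ if and only if every object of $\A'$ lies in
$\A$. Now apply \ref{idem}.
\end{proof}

\section{Examples}

None of the conditions in \ref{main} follows from the other two. For a monoid
$M$ which is not a group, the bimonad $M\times-$ on sets fails only (i). The zero
functor on abelian groups, with its unique structure maps, fails only (ii). In
\ref{ex.even} and \ref{ex.proj} it is (iii) alone which fails.

\begin{thm}\label{ex.even}{\bf Hopf monads for which $K$ is not an equivalence.} \em
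Let $\Gamma$ be the group of order two and $\A$ the category of finite sets of
even cardinality. Then $\Gamma\times-$ is a conservative bimonad with antipode
on $\A$. The Hopf module $\Gamma$ belongs to $\AH$. It is not isomorphic to any
$K(b)$, since the cardinality of $K(b)$ is divisible by four.

For an arithmetic example, let $\A$ be the category of finitely generated free
modules over a Dedekind domain $R$. Let $D$ be a Hopf algebra over $R$ which is
free of rank $n$. Stably free $R$-modules are free, so \ref{Kzero} applies to
$H=D\ot_R-$. Here $Q$ is the ideal class group of $R$, and $H$ acts on it as
multiplication by $n$. Thus \emph{$K$ is an equivalence if and only if the class
group has no non-zero element annihilated by $n$}.
\end{thm}

\begin{thm}\label{ex.proj}{\bf An antipode with $\ve\z e=0$.} \em
Let $k$ be a field of characteristic two with an element $z\ne0,1$. Let the group
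$\Gamma$ of order two act on the algebra $D=k\times k$ by interchanging the
factors. The units $x=(1,z)$ and $y=(z,1)$ form a basis which $\Gamma$ permutes.
Make $D$ a coalgebra by declaring $x$ and $y$ grouplike, and put $S(x)=x^{-1}$,
$S(y)=y^{-1}$. All these maps are equivariant. So $H=D\ot_k-$, with the diagonal
action, is a conservative prebimonad with antipode on the finite dimensional
$k\Gamma$-modules. Since the unit of $D$ is $(x+y)/(1+z)$, we have $\ve\z e=0$.
Nevertheless $K$ is an equivalence, by \ref{canon} and \ref{local}(2).

As $D\cong k\Gamma$, every $H(V)$ is a free $k\Gamma$-module. Hence $H$ restricts
to the Cauchy complete subcategory of projective modules, and the category of
Hopf modules is unchanged. The new comparison functor corresponds to the
inclusion of the projective modules into all modules. It is not an equivalence,
because the trivial module is not projective. So the hypothesis $\pi\z\iota=1$
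in \ref{retract}(2) cannot be replaced by conservativity.
\end{thm}

\begin{thm}{\bf Algebras and coalgebras of equal dimension.} \em
Let $D$ be any algebra and $C$ any coalgebra of the same finite positive
dimension over an infinite field $k$. In $\Hom_k(C,D)$, the bijective maps and
the convolution invertible maps form non-empty Zariski open sets. So some map has
both properties. Identifying $C$ with $D$ by it makes $D\ot_k-$ a prebimonad with
antipode. By \ref{canon} and \ref{local}(2), it has a unique compatible
entwining, and its Hopf modules are equivalent to vector spaces. For a matrix
algebra $D\ne k$ there is no algebra map $D\to k$, so this monad underlies no
bimonad.
\end{thm}

\begin{thm}\label{ex.weak}{\bf Non-trivial bases.} \em
Let $D$ be a weak bialgebra over a field $k$, with counital maps $\Pi^L$ and
$\Pi^R$. By the standard identities in \cite[Section 2]{BNS}, the map
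$x\ot y\mapsto\sum x_{(1)}y\ot x_{(2)}$ gives a compatible weak entwining with
$\xi=\Pi^L$. Moreover, the subalgebra $\Pi^R(D)$, with $\pi=\Pi^R$, is a base with
$\pi\z\iota=1$. So \ref{retract}(2) includes the Fundamental Theorem for weak
Hopf algebras. There, as in \cite{MW3}, the base is separable Frobenius.

In our setting every non-zero finite dimensional algebra $B$ occurs as a base.
Choose a basis $b_1=1,b_2,\dots,b_n$, and let $\chi:B\to k$ be the coefficient of
$b_1$. Give the algebra $B\ot B$ the matrix coalgebra structure
$$\delta(b\ot b')=\sum_l(b\ot b_l)\ot(b_l\ot b'),$$
and define
$$\iota(b)=1\ot b,\qquad\pi(b\ot b')=\chi(b)b',\qquad
S(b\ot b')=\chi(b)\chi(b')\,1\ot1 .$$
Then (B1), (B2) and $\pi\z\iota=1$ are immediate. Both (B3) and $S*1=\Pi$ follow
from $\sum_l\chi(b_l)b_l=1$. By \ref{canon} and \ref{retract}(2), the Hopf
modules for the resulting weak entwining form a category equivalent to that of
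$B$-modules.
\end{thm}

\end{document}
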